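\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{JNR Skyrmions with vector weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
JNR Skyrmions are explicit Skyrme fields built from free data, but they lack
the moduli that orient the individual Skyrmions, and they miss the cubic
Skyrmion of charge four. Here the weights of the JNR poles are promoted to
vectors. This yields a direct formula, in terms of $N+4$ free poles, that
restores the orientations and involves only $4\times4$ matrices, whatever the
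value of $N$. For generic data with poles in $\R^3$ it is proved to give a
smooth rational Skyrme field of charge $N$. The family has at least $7N$
parameters and contains the JNR Skyrmions. It also contains the cubic ADHM
Skyrmion, from poles on the vertices of a cube, together with its break-up
into four single Skyrmions.
\end{abstract}

\section{Introduction}
Skyrmions \cite{Sk} are solitons in three space dimensions whose topological
charge $N$ models baryon number. No exact solutions are known, so explicit
families of Skyrme fields are valuable, particularly if they can follow a
bound state as it splits into its constituents. The rational map
approximation \cite{HMS} describes the bound states well but does not allow
them to split. The Atiyah-Manton construction \cite{AM}, which uses the
holonomy of a Yang-Mills instanton, does both, at the price of integrating a
differential equation for every point in space.

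Harland and Sutcliffe \cite{HS} removed the integration by replacing the
holonomy with a product of three projectors, built from the ADHM data
\cite{ADHM} of the instanton. The resulting fields will be called ADHM
Skyrmions. Their input must solve a nonlinear matrix constraint, and their
evaluation requires the inverse of an $N\times N$ matrix. Sutcliffe \cite{S}
showed that both difficulties disappear for instantons of JNR type
\cite{JNR}. The Skyrme field is then given by a triple sum over $N+1$ free
poles with positive weights. For $N=1,2,3$ these JNR Skyrmions have energies
within a few percent of the true values. Cork and Disney-Hogg \cite{CD} have
since characterized the positions of their constituents, and the signs with
which these count.

The cost of this simplification is identified in \cite{S}. About $3N$ moduli
are lost, which correspond to the orientations of the individual Skyrmions,
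and the first important casualty is the cubic Skyrmion with $N=4$. A
superposition formula with independent orientations is also proposed in
\cite{S}, but it is only a good approximation for well-separated Skyrmions.

The aim of this paper is to recover the orientations and the cubic Skyrmion,
while keeping free data and a direct formula. The idea is to use $N+p$ poles
with weights in $\R^p$. The JNR Skyrmions have $p=1$, and $p=4$ turns out to
be enough for every $N$. Table 1 compares the constructions. The algebra
behind the formula is a Schur complement, applied to matrices that are
compressions of commuting ones. Such commuting extensions were studied, in the
context of cubature, by Degani, Schiff and Tannor \cite{DST}.

\begin{table}[h!]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Method & Free data & Matrix inverted & Parameters & Cubic $N=4$\\
\hline
ADHM \cite{HS} & no & $N\times N$ & at most $8N$ & yes\\
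JNR \cite{S} & yes & none & at most $5N+7$ & no\\
Weights in $\R^4$ & yes & $4\times4$ & at least $7N$ & yes\\
\hline
\end{tabular}
\caption{Three explicit constructions of Skyrme fields, at fixed $\mu$. The
last row counts only poles in $\R^3$.}
\end{center}
\end{table}

Smoothness and the value of the charge are stated in \cite{HS,S} without a
general proof. Both are proved here for poles in $\R^3$, and for poles in
$\R^4$ under an explicit bound. Some such bound is needed, because the formula
of \cite{S} can otherwise have the wrong charge.

\section{Vector JNR Skyrmions}
Points of $\R^3$ will be written as pure quaternions
$x=x_1e_1+x_2e_2+x_3e_3$, where $(e_1,e_2,e_3)=(i,j,k)$, with $r=|x|$, and
points of $\R^4$ as $X=x+x_4$. A Skyrme field is a smooth map $U$ from $\R^3$
to the unit quaternions that tends to $1$ at infinity. Its charge is its
degree. As in \cite{S}, the hedgehog $\cos f(r)-(x/r)\sin f(r)$, with
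$f(0)=\pi$ and $f(\infty)=0$, is assigned charge $+1$. (The convention of
\cite{CD} replaces $U$ by its inverse.) The Skyrme energy is the integral of a
quadratic and a quartic term in the currents $\partial_\alpha U\,U^{-1}$.

Data of rank $p$ consist of $n=N+p$ poles $a_s$, real column vectors
$\lambda_s$ that span $\R^p$, called the weights, and one further column
vector $q\in\HH^p$. Until stated otherwise the poles are pure quaternions.
Form the $p\times p$ matrices
\be
G=\sum_{s=1}^n\lambda_s\lambda_s^t,\qquad
\zeta(X)=\sum_{s=1}^n\lambda_s\lambda_s^t\,(X-a_s)^{-1}.
\label{zeta}
\ee
The main result is that a Skyrme field is given by
\be
U=\frac{\overline\psi}{\psi},\qquad
\psi=1+q^\dagger\bigg(\frac{\zeta(x+\mu)^{-1}-\zeta(x)^{-1}}{\mu}
-G^{-1}\bigg)q,
\label{main}
\ee
where $\mu>0$ is a free parameter and ${}^\dagger$ is the quaternionic
conjugate transpose. For fixed $p$, evaluating this at a point takes a number
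of operations that is linear in $N$. The field is unchanged by
$(\lambda_s,q)\mapsto(g\lambda_s,gq)$ with $g\in GL(p,\R)$.

The data need not solve any equation, but a thin set must be avoided, just as
a JNR weight may not vanish. Call the data {\em irregular} if there exist
$x\in\R^3$, $\xi\in\HH^p$ and a non-zero $w\in\HH^n$ such that
\be
(x-a_s)w_s=\lambda_s^t\xi\quad(s=1,\ldots,n),\qquad
\sum_s\lambda_sw_s=0,\qquad q^\dagger\xi=0,
\label{irreg}
\ee
and {\em regular} otherwise. If $x$ is not a pole then (\ref{irreg}) says that
$\zeta(x)$ has a null vector orthogonal to $q$.

\medskip\noindent{\bf Theorem.} {\em Let the poles be pure quaternions and let
$\mu>0$.
\begin{enumerate}
\item[(i)] For regular data, (\ref{main}) extends to a real analytic Skyrme
field on all of $\R^3$. It is rational, has charge $N$ and finite energy, and
satisfies $U=1+O(r^{-3})$. Away from the poles, $U=-1$ precisely where
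$\zeta(x)$ is singular.
\item[(ii)] For any fixed non-zero weights, the irregular values of
$(a_1,\ldots,a_n,q)$ form a closed set of codimension at least three. For
$p=1$ they occur only if two poles coincide or $q=0$.
\item[(iii)] The JNR Skyrmions are the case $p=1$, $q=\sqrt G$, and the family
of each rank contains those of lower rank. The rank four family has at least
$7N$ independent parameters.
\item[(iv)] Every charge $N$ ADHM Skyrmion whose square ADHM matrix $M$ is
pure quaternion is given by data of rank $N$. In particular, for $N\le4$ they
all belong to the rank four family.
\end{enumerate}}

The proof is in Section 3. Rank $p$ data have $(3+p)N+7p$ parameters after
removing $GL(p,\R)$, so four is the smallest rank that can supply a position,
a size and an orientation for each of a large number of Skyrmions.

The formula is a simplification even for $p=1$, where the triple sum of
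\cite{S} reduces, up to a positive factor, to
$\zeta(x+\mu)^{-1}-\zeta(x)^{-1}$.

To see the orientations, take $p=4$ and identify $\R^4$ with $\HH$. Place four
poles at the origin with weights $1,i,j,k$. Give the remaining poles
$a_1,\ldots,a_N$, taken to be distinct and non-zero, the weights $\delta\nu_s$
with $\nu_s\ne0$, and set $q^\dagger=(1,i,j,k)/\delta$. As $\delta\to0$,
\be
\psi\to1+\sum_{s=1}^N
\frac{L_s\,(|y_s|^2+\mu y_s)\,\overline L_s}{|y_s|^2(|y_s|^2+\mu^2)},
\qquad y_s=x-a_s,\quad L_s=\nu_sa_s.
\label{tH}
\ee
This is the 't Hooft form of \cite{S} with each real weight replaced by an
arbitrary non-zero quaternion $L_s$. Skyrmion $s$ has position $a_s$, size
$|L_s|$ and orientation $L_s/|L_s|$.

The cubic Skyrmion has particularly simple data. Let $u=(i+j+k)/\sqrt3$, choose
$b_\pm>0$, and let $\epsilon$ run over $1,i,j,k$. Take the eight poles and
weights
\be
(a,\lambda)=\Big(b_+\bar\epsilon u\epsilon,\ \frac{\epsilon}{\sqrt2}\Big),
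\qquad
(a,\lambda)=\Big(-b_-\bar\epsilon u\epsilon,\ \frac{u\epsilon}{\sqrt2}\Big),
\label{tet}
\ee
together with
\be
q^\dagger=-\frac{\ell\,u}{b_++b_-}\,(1,i,j,k),\qquad
\ell^2=\frac89\,b_+b_-,\quad \ell>0.
\label{tetq}
\ee
The poles lie on two dual tetrahedra. These data reproduce exactly the ADHM
Skyrmions of the tetrahedrally symmetric charge four instantons found by Leese
and Manton \cite{LM}. If $b_+\to\infty$ at fixed $\ell$, four Skyrmions
separate on the vertices of a tetrahedron, with orientations $1,i,j,k$. If
$b_-\to\infty$ they separate on the dual tetrahedron.

For $b_+=b_-$ the poles are the vertices of a cube, and the field can be
written out in full. Define
\[
\gamma_\alpha=\frac{3e_\alpha-i-j-k}{\sqrt6},\qquad
F(x)=\sum_{\alpha=1}^3x_\alpha^2\gamma_\alpha,\qquad
\eta=x_2x_3\,i+x_3x_1\,j+x_1x_2\,k,
\]
and set $c=|X|^2+\ell^2$ and $d=c^2-\ell^2r^2$. Then
$\psi=1+(K(x+\mu)-K(x))/\mu$, where
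\be
K(X)=\ell^2\,
\frac{cd\,x_4-3\sqrt3\,\ell^2c\,x_1x_2x_3\,u-\ell d\,F(x)+3\ell^3F(\eta)}
{d^2-\ell^2cd-3\ell^4|\eta|^2}.
\label{cube}
\ee
The cubic symmetry is manifest. A rotation of the cube permutes the
$x_\alpha^2$, and changes the sign of $x_1x_2x_3$ if this permutation is odd.
It is compensated by the isospin rotation that permutes the $\gamma_\alpha$.

Finally, the poles may be moved into $\R^4$. The formula becomes
\be
U=\frac{\psi(-\mu)\overline{\psi(\mu)}}{|\psi(-\mu)\psi(\mu)|},\qquad
\psi(t)=1+q^\dagger\Big(\zeta(x+t)^{-1}\,\omega(t)\,
(\zeta(x)^\dagger)^{-1}-G^{-1}\Big)q,
\label{general}
\ee
where
\be
\omega(t)=\sum_{s=1}^n\lambda_s\lambda_s^t\,(x+t-a_s)^{-1}(\bar x-\bar a_s)^{-1}.
\ee
This includes the formula of \cite{S} for arbitrary JNR data. It has charge
$N$ if the real parts of the poles obey the bound (\ref{bound}) below.

\section{Vector JNR from ADHM}
\paragraph{Reduction to matrix data.}
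For the moment let the poles be arbitrary quaternions, and use the
$GL(p,\R)$ freedom to set $G=1_p$. Let $\Lambda$ be the $n\times p$ matrix
with rows $\lambda_s^t$, and complete it to a real orthogonal matrix
$O=(\Lambda\ \,V)$. With $D=\diag(a_1,\ldots,a_n)$, define
\be
M=V^tDV,\qquad B=\Lambda^tDV,\qquad L=q^\dagger B,\qquad
\Delta(X)=\begin{pmatrix}L\\ M-X\end{pmatrix}.
\label{LM}
\ee
Here $M$ is a symmetric $N\times N$ matrix and $L$ is a row of $N$
quaternions. If $G$ is not normalized then
$L=q^\dagger G^{-1}\Lambda^tDV$. Note that
$B^\dagger B+M^\dagger M=V^tD^\dagger DV$ is real, so $(B,M)$ automatically
solves the ADHM reality constraint for the gauge group $Sp(p)$ \cite{CWS}. In
general $(L,M)$ does not solve the $SU(2)$ constraint, and this will not be
needed.

Suppose that $X-D$ and $X-M$ are invertible, which for fixed $x_4$ is true on
a dense open set of $x$. In the basis given by $O$,
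\[
O^t(X-D)O=\begin{pmatrix}X-\Lambda^tD\Lambda&-B\\-B^t&X-M\end{pmatrix}.
\]
The first $p$ rows of the inverse of this matrix are therefore
\[
\Lambda^t(X-D)^{-1}O=\zeta(X)\,\big(1_p,\ B(X-M)^{-1}\big).
\]
These rows are independent, so $\zeta(X)$ is invertible and
\[
q^\dagger\zeta(X)^{-1}\Lambda^t(X-D)^{-1}O=\big(q^\dagger,\ L(X-M)^{-1}\big).
\]
Multiplying this identity at $X=x+t$ by its conjugate transpose at $X=x$ shows
that the function in (\ref{general}) is
\be
\psi(t)=1+L(x+t-M)^{-1}\big((x-M)^\dagger\big)^{-1}L^\dagger.
\label{psiLM}
\ee

The ADHM Skyrmion \cite{HS} is the top left entry of $Q(-\mu)Q(0)Q(\mu)$,
divided by its modulus, where $Q(t)$ is the orthogonal projector onto the
kernel of $\Delta(x+t)^\dagger$. This kernel is spanned by the vector $v(t)$
with $v(t)^\dagger=(1,\ L(x+t-M)^{-1})$, and $\psi(t)=v(t)^\dagger v(0)$. The
top left entry is therefore a positive multiple of
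$\psi(-\mu)\overline{\psi(\mu)}$. Hence (\ref{general}) is the field of
\cite{HS} whenever $(L,M)$ is ADHM data.

For $p=1$ and $q=\sqrt G$, with the JNR weights as the $\lambda_s$, the
function $\psi(t)$ is a positive multiple of
$\overline{\zeta(x+t)}\,\omega(t)\,\zeta(x)$. This product of three sums is
the triple sum derived in Section 3 of \cite{S}. The rank can always be raised
without changing $\psi$, by adding a pole whose weight points along a new
coordinate axis and extending $q$ by zero. This proves the first sentence of
(iii).

Now let the poles be pure quaternions. Then $\zeta(x)^\dagger=-\zeta(x)$ and
$t\,\omega(t)=\zeta(x+t)-\zeta(x)$, so $\psi(\mu)$ is the function $\psi$ in
(\ref{main}). For $z\in\HH^N$ put $w=Vz$. The equation $(x-M)z=0$ holds if and
only if $(x-D)w=\Lambda\xi$ for some $\xi$, and in that case $Bz=-\xi$.
Comparison with (\ref{irreg}) shows that the data are regular if and only if
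$\Delta(x)$ is injective for all $x\in\R^3$. It also shows that, away from the
poles, $x-M$ is singular if and only if $\zeta(x)$ is singular.

\paragraph{Smoothness.}
Consider any pair $(L,M)$, with $M$ symmetric and pure quaternion, that is
regular in the sense that $\Delta(x)$ is always injective. The matrix $y=x-M$
is anti-Hermitian. Where it is invertible, (\ref{psiLM}) becomes
\be
\psi(\mu)=1-L(y^2+\mu y)^{-1}L^\dagger
=\rho-\mu L\,y^{-1}(\mu^2-y^2)^{-1}L^\dagger,\qquad
\rho=1+L(\mu^2-y^2)^{-1}L^\dagger.
\label{split}
\ee
The function $\rho$ is real, analytic on all of $\R^3$, and at least $1$. The
other term is a pure quaternion that is odd in $\mu$. Hence
$\psi(-\mu)=\overline{\psi(\mu)}$, so (\ref{general}) reduces to (\ref{main}),
and $U=2\rho\,\psi^{-1}-1$. The Woodbury identity gives
\be
U=2\rho\,\chi-1,\qquad
\chi=1-L(R-\mu y)^{-1}L^\dagger,\qquad
R=L^\dagger L-y^2=\Delta(x)^\dagger\Delta(x).
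\label{global}
\ee
For any $z\ne0$ we have $\Real z^\dagger(R-\mu y)z=|\Delta(x)z|^2>0$, so
$R-\mu y$ is invertible for every $x$. Thus $U$ is rational in $x$, and is
analytic jointly in $x$ and the regular pair $(L,M)$. It has unit modulus on a
dense set and hence everywhere. In particular, every ADHM Skyrmion with pure
quaternion $M$ is rational, which extends the sufficient condition found in
\cite{HS}.

Since $\|y^{-1}\|\le1/(r-\|M\|)$ for $r>\|M\|$, it follows from (\ref{split})
that $\Imag\psi=O(r^{-3})$. Therefore $U-1=O(r^{-3})$ and, on differentiating,
$\partial_\alpha U=O(r^{-4})$, uniformly for bounded $(L,M)$. The energy is
finite.

If $y$ is invertible then $\chi=\psi^{-1}\ne0$, so $U\ne-1$. If instead
$yz=0$ with $z\ne0$, then $(R-\mu y)z=L^\dagger Lz$, which implies
$\chi Lz=0$. Regularity means that $Lz\ne0$, so $\chi=0$ and $U=-1$. This
proves all of (i) except the value of the charge.

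\paragraph{Regular data are generic.}
Let $V$ be a real $n\times N$ matrix with $V^tV=1_N$, let $M_0$ be a fixed
symmetric pure quaternion matrix, and put $M=M_0+V^t\diag(a_s)V$. Denote by
$\Sigma_m$ the set of $(a,x)\in\R^{3n}\times\R^3$ for which the kernel of
$x-M$ has quaternionic dimension $m\ge1$. The claim is that
\be
\dim\Sigma_m\le3n+3-3m.
\label{dim}
\ee
At a point of $\Sigma_m$ let the columns of $Z$ be an orthonormal basis of the
kernel. The anti-Hermitian matrix $x-M$ is invertible on the orthogonal
complement, so nearby $\Sigma_m$ is the zero set of an $m\times m$ Schur
complement. The variation of this Schur complement with the poles is
$-(VZ)^\dagger\diag(\delta a_s)VZ$. As $VZ$ has rank $m$, some $m$ of its rows
form an invertible matrix $W$. Varying only the corresponding poles gives
$-W^\dagger\diag(\delta a_s)W$, which is injective in these $3m$ real
variables. So $\Sigma_m$ lies locally in a submanifold of codimension $3m$,
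proving (\ref{dim}).

To prove (ii), take $M_0=0$. All the sets involved are semialgebraic. By
(\ref{dim}), the poles for which some $x$ has $m\ge2$ form a set of
codimension at least three, and so do those with $a_s=a_{s'}$ for some
$s\ne s'$. For distinct poles, a kernel vector has $\xi\ne0$. Otherwise $w$
would have just one non-zero entry, contradicting $\sum_s\lambda_sw_s=0$. At
each point of $\Sigma_1$ with distinct poles, $q^\dagger\xi=0$ is therefore
four real conditions on $q$. Since $\dim\Sigma_1\le3n$, this contributes a set
of codimension at least four. The irregular set is closed, because a kernel
vector can be normalized and can only exist for $r\le\|M\|$. If $p=1$ and
$q\ne0$ then $\xi\ne0$ already implies $q^\dagger\xi\ne0$. This proves (ii).

\paragraph{The charge.}
Apply (\ref{dim}) again, now with $V=1_N$ and with $M_0$ the off-diagonal part
of $M$. On $\Sigma_1$ the equation $Lz=0$ is four real conditions on $L$. So
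the irregular pairs form a closed semialgebraic set of codimension at least
three in the vector space of all pairs $(L,M)$, and the regular pairs are
connected. By the continuity and uniform decay shown above, they all give the
same charge.

It can be evaluated for $M=\diag(a_1,\ldots,a_N)$, with distinct entries and
all $L_s\ne0$. Then (\ref{split}) is the expression in (\ref{tH}), and the
preimages of $-1$ are the points $a_s$. Near $a_s$,
\be
U=-1-\frac{2\mu\rho(a_s)}{|L_s|^4}\,L_s\,y_s\,\overline L_s+O(|y_s|^2).
\label{local}
\ee
Up to a positive factor and an isospin rotation, this is the behaviour of the
hedgehog at its centre. Each preimage counts $+1$, so the charge is $N$. This
completes the proof of (i).

\paragraph{The number of parameters.}
For the data that precede (\ref{tH}), let $\nu$ be the real $4\times N$ matrix
with columns $\nu_s$. One may take
\[
\Lambda=\begin{pmatrix}\delta\nu^t\\1_4\end{pmatrix},\qquad
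V=\begin{pmatrix}1_N\\-\delta\nu\end{pmatrix}(1_N+\delta^2\nu^t\nu)^{-1/2}.
\]
Then $M=V^tDV$ and $L=q^\dagger G^{-1}\Lambda^tDV$ are analytic at $\delta=0$,
where $M=\diag(a_1,\ldots,a_N)$ and $L_s=\nu_sa_s$. The data are therefore
regular for small $\delta\ne0$, and (\ref{tH}) follows.

At $\delta=0$, consider an infinitesimal variation of the $7N$ parameters
$(a_s,\nu_s)$ that leaves $U$ unchanged. By (\ref{local}) it fixes each $a_s$,
each orientation $L_s/|L_s|$, and each of the numbers
\[
\frac{\rho(a_s)}{|L_s|^2}=\frac1{\mu^2}+\frac1{|L_s|^2}
\bigg(1+\sum_{s'\ne s}\frac{|L_{s'}|^2}{\mu^2+|a_s-a_{s'}|^2}\bigg).
\]
For given sizes and sufficiently separated poles, the Jacobian of these $N$
numbers with respect to the $|L_s|$ is close to an invertible diagonal matrix.
The variation must then vanish. Hence the values of $U$ at some finite set of
points depend on $(a_s,\nu_s)$ with rank $7N$. This remains true for small
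$\delta\ne0$, which completes the proof of (iii).

\paragraph{From ADHM data to poles.}
Let $(L,M)$ be given, with $M=M_1i+M_2j+M_3k$, and choose $b>\|M\|$. The real
symmetric matrices $P_\pm=\frac12(1_N\pm M_2/b)$ are positive definite. A
positive definite form and a symmetric form can be diagonalized together, so
there are real $N\times N$ matrices $V_\pm$ and real diagonal matrices $D_\pm$
with
\[
P_\pm=V_\pm^tV_\pm,\qquad M_1=V_+^tD_+V_+,\qquad M_3=V_-^tD_-V_-.
\]
Define $2N$ poles and a matrix $V$ by
\[
D=\diag(D_+i+bj,\ D_-k-bj),\qquad V=\begin{pmatrix}V_+\\V_-\end{pmatrix}.
\]
Then $V^tV=1_N$ and $V^tDV=M$. Let the weights be the rows of an orthonormal
complement $\Lambda$ of $V$. The square matrix $B=\Lambda^tDV$ is invertible,
because
\[
B^\dagger B=V^tD^\dagger DV-M^\dagger M\ge b^2-\|M\|^2>0.
\]
With $q^\dagger=LB^{-1}$, the definitions (\ref{LM}) return the original pair.
ADHM data are regular by definition, so this proves (iv), and with it the
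theorem.

\paragraph{Charge four.}
The weights (\ref{tet}) are two orthonormal bases of $\HH=\R^4$, scaled by
$1/\sqrt2$, so $G=1_4$. For $z\in\R^4=\HH$ take $Vz$ to have the entries
$\langle\epsilon,z\rangle/\sqrt2$ and $-\langle u\epsilon,z\rangle/\sqrt2$,
where $\langle\,,\rangle$ is the Euclidean inner product. The $e_\alpha$
component of $\bar\epsilon u\epsilon$ is $\pm1/\sqrt3$, with the same sign as
in $-e_\alpha\epsilon e_\alpha=\pm\epsilon$. Summing over $\epsilon$ in
(\ref{LM}) gives $M=\sum_\alpha M_\alpha e_\alpha$ and
\be
L=\frac\ell2(1,i,j,k),\qquad
M_\alpha z=-\beta_\alpha z\,e_\alpha,\qquad
\beta_\alpha=\frac{b_+e_\alpha-b_-ue_\alpha\bar u}{2\sqrt3}.
\label{tetLM}
\ee
Two different $\beta_\alpha$ have inner product $-b_+b_-/9=-\ell^2/8$. Hence
$[M_1,M_2]z=-\frac14\ell^2ze_3$, and similarly for cyclic permutations. The
$e_3$ component of $M^\dagger M$ is $-[M_1,M_2]$, and that of $L^\dagger L$ is
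the matrix of $z\mapsto-\frac14\ell^2ze_3$. These cancel, so
\[
\Delta(X)^\dagger\Delta(X)=\tfrac14\ell^2+x_4^2+\sum_\alpha(M_\alpha-x_\alpha)^2
\]
is real and positive definite. Thus (\ref{tetLM}) is ADHM data. The
tetrahedral symmetry acts through the maps $z\mapsto ze_\alpha$ and
conjugation by $\frac12(1+i+j+k)$, and up to a change of basis this is the
family of \cite{LM}; see also \cite{MS}. As $b_+\to\infty$ at fixed $\ell$,
the matrix $M$ differs by $O(b_-)$ from
$\diag(\frac12b_+\bar\epsilon u\epsilon)$, which describes four separated
Skyrmions.

Now set $b_+=b_-$, so that $\beta_\alpha=\frac12\ell\gamma_\alpha$. The
$\gamma_\alpha$ are unit vectors orthogonal to $u$, with sum zero, and they
satisfy $[\gamma_1,\gamma_2]=\sqrt3\,u$ and
$(\gamma_1-\gamma_2)u=\sqrt3\,\gamma_3$, together with cyclic permutations.
Define $K(X)=L(X-M)^{-1}L^\dagger$, so that
$\psi=1+(K(x+\mu)-K(x))/\mu$ by (\ref{split}). The vanishing of
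$\sum_\alpha\gamma_\alpha$ gives $LM=0$, and hence $ML^\dagger=0$. Writing
$R=\Delta(X)^\dagger\Delta(X)$ and
$(X-M)^{-1}=(R-L^\dagger L)^{-1}(\bar X+M)$ leads to
\be
K=(1-LR^{-1}L^\dagger)^{-1}\,LR^{-1}\bar XL^\dagger.
\label{KR}
\ee
Here $R=c+\ell S$, where $Sz=\sum_\alpha x_\alpha\gamma_\alpha ze_\alpha$.
With $Tz=uz\eta$, one finds $S^2=r^2-\sqrt3\,T$ and $T^2=|\eta|^2$, so
\[
R^{-1}=\frac{(c-\ell S)(d-\sqrt3\,\ell^2T)}{\mathcal D},\qquad
\mathcal D=d^2-3\ell^4|\eta|^2.
\]
If $A$ is the real matrix of a map $z\mapsto gzg'$ and $Y$ is a quaternion,
then $LAYL^\dagger=\ell^2g\Real(g'Y)$, because
$\sum_\epsilon\epsilon Y\bar\epsilon=4\Real Y$. Applying this to each term of
$R^{-1}$ gives
\begin{align*}
LR^{-1}L^\dagger&=\ell^2cd/\mathcal D,\\
LR^{-1}\bar XL^\dagger&=\ell^2\big(cd\,x_4-3\sqrt3\,\ell^2c\,x_1x_2x_3\,u
-\ell d\,F(x)+3\ell^3F(\eta)\big)/\mathcal D.
\end{align*}
For the term $ST$, use $\sum_\alpha x_\alpha\eta_\alpha\gamma_\alpha=0$ and
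$\sum_\alpha x_\alpha(x\times\eta)_\alpha\gamma_\alpha u=\sqrt3\,F(\eta)$.
Substitution into (\ref{KR}) proves (\ref{cube}).

\paragraph{Poles in four dimensions.}
Take $G=1_p$ and $h=\max_s|\Real a_s|$. Suppose that deleting the real parts
of the poles leaves regular data, with operator $\Delta_0$, and let $\sigma>0$
be the minimum of $|\Delta_0(x)z|$ over $x\in\R^3$ and $|z|=1$. Then
(\ref{general}) is an analytic Skyrme field of charge $N$ provided that
\be
h<\mu\qquad\mbox{and}\qquad h\max(1,|q|)+\sqrt{\mu h}<\sigma.
\label{bound}
\ee
To see this, note from (\ref{LM}) that $\|\Real M\|\le h$ and
$\|\Delta(x)-\Delta_0(x)\|\le h\max(1,|q|)$. The first inequality in
(\ref{bound}) makes $x\pm\mu-M$ invertible, so $v(\pm\mu)$ is defined
everywhere and has first entry $1$. The second gives
$|\Delta(x)z|^2>\mu h|z|^2$ for $z\ne0$, so the projector $Q(0)$ is analytic.
If $Q(0)v(t)=0$ for $t=\pm\mu$, then $v(t)=\Delta(x)z$ for some $z\ne0$, and
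so $\Delta(x+t)^\dagger\Delta(x)z=0$. This is impossible, since
\[
\Real z^\dagger\Delta(x+t)^\dagger\Delta(x)z
=|\Delta(x)z|^2-t\,z^\dagger(\Real M)z>0.
\]
As $Q(0)$ has rank one, the top left entry of $Q(-\mu)Q(0)Q(\mu)$ therefore
never vanishes. The inequalities persist as the real parts are scaled to zero,
and $U\to1$ uniformly along this path, so the charge is $N$.

A restriction of this kind cannot be dropped, even for JNR data. Take $N=p=1$,
equal weights, $q=\sqrt G$, and the poles $\tau\pm a$, with $\tau$ real and
$a\ne0$ a pure quaternion. Then $M=\tau$ and $L=\pm a$, and (\ref{psiLM})
gives
\[
\Real\psi(t)=1+\frac{|a|^2\big(r^2+\tau(\tau-t)\big)}
{\big(r^2+(\tau-t)^2\big)(r^2+\tau^2)}.
\]
If $\tau>\mu$ this is positive for both $t=\mu$ and $t=-\mu$. The functions
$\psi(\pm\mu)$ can then be deformed linearly to $1$ without vanishing, so the
field has charge zero rather than one.

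\section{Outlook}
No new energies have been computed here. The inclusions in the theorem
guarantee that minimizing over the rank four family does at least as well as
JNR Skyrmions with poles in $\R^3$ for every $N$, and at least as well as ADHM
Skyrmions with pure quaternion $M$ for $N\le4$. How much is gained is a
numerical question. It should be a convenient one, because the minimization is
over an open set of parameters, with no constraint to maintain.

The dodecahedral Skyrmion with $N=7$ is described by ADHM data with pure
quaternion $M$ \cite{MS}, so it is given by (\ref{main}) with fourteen poles
and rank seven. Whether rank four suffices in this case is left open. More
generally, it would be useful to know the smallest rank that gives a good
approximation to each minimal energy Skyrmion.

Since the size of $\zeta$ does not grow with the charge, it may be possible to
sum over periodic arrays of poles and so describe Skyrme chains and crystals.
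The convergence of these sums has not been examined. The fields constructed
here decay algebraically, so they are intended for the model with massless
pions.

\section{Conclusion}
Giving the JNR poles vector weights extends the JNR formula for Skyrme fields
to a family with independent orientations, while the data remain free and the
matrices remain of fixed size. With $N+4$ poles in $\R^3$ the fields have been
proved to be smooth, rational and of charge $N$, outside a set of data of
codimension at least three, and to depend on at least $7N$ parameters. The
family contains the JNR Skyrmions, and every ADHM Skyrmion with pure
quaternion $M$ up to charge four. In particular, eight poles describe the
cubic Skyrmion and its separation into four single Skyrmions.

\end{document}
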